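\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Pe}{\overline{\Pr\{\calE_1\}}}

\begin{document}
\title{Erasure/List Exponents for Slepian--Wolf Decoding\\ Without Type Class Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav used type class enumeration to derive a random binning exponent for erasure/list Slepian--Wolf decoding. He showed that it is never below the Gallager/Forney exponent, and that it can be larger by an arbitrary, even infinite, factor. We give a short proof of these results, for all finite alphabet memoryless sources, rates and thresholds, which uses neither types nor moments of enumerators. If the correct source vector is rejected, then either one competitor in its bin is heavy, or the $k$--tuples of distinct competitors have a large total weight. Markov's inequality bounds the probability of each event by Forney's own expression, each time with one of its two parameter constraints removed. The resulting bound holds at every block length, with a constant prefactor. Its exponent is at least that of the enumeration method, and sometimes strictly larger.
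\end{abstract}

\section{Introduction}

Random binning is the standard route to the coding theorem of Slepian and Wolf \cite{SW73}, and its error exponent under ordinary decoding goes back to Gallager \cite{Gallager76}. Merhav \cite{Merhav13} studied the same ensemble under the erasure/list decoder of Forney \cite{Forney68}, and derived two achievable exponents. The first, $E_1(R,T)$, comes from the Gallager/Forney method. It is the supremum of a function $F(\rho,s)$ under two constraints, $\rho\le 1$ and $s\le\rho$. The second, $E_1'(R,T)$, comes from type class enumeration. The main result of \cite{Merhav13} is that $E_1'(R,T)$ is achievable, that it is at least $E_1(R,T)$, and that the gap may be infinite.

The proof in \cite{Merhav13} divides a bin into conditional type classes and evaluates the moments, of every positive real order, of their occupancies. The moment formula is taken from \cite[Sect.\ 6.3]{Merhav09}, where it rests on large deviations estimates for binomial variables (see \cite[Chap.\ 4]{MW24} for a recent account). Two summations over types follow. The comparison with $E_1(R,T)$ relies on the exponential tightness of these steps, and the binary case is worked out through an optimization with seven regimes.

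In this paper, we replace the probabilistic part of that proof by two applications of Markov's inequality. One needs only $\rho\le 1$, and the other needs only $s\le\rho$. The non--negativity of the divergence then expresses $E_1'(R,T)$ in terms of $F$. Achievability, the comparison and the binary formula can all be read off from that expression. No type counting, concentration inequality or minimax theorem is used, and no cited result is needed in any proof.

The closest earlier work, apart from \cite{Merhav13}, concerns channel coding. Somekh--Baruch and Merhav \cite{SBM11} found the exact random coding exponent of Forney's decoder by type class enumeration. As corrected in \cite{HWM14}, it is the minimum of two terms. Weinberger and Merhav \cite{WM14} discussed the two regimes in which the competing likelihoods are dominated by one codeword or by many. Tridenski and Zamir \cite{TZ17a}, \cite[Theorem 6]{TZ17b} passed from constrained minimizations over distributions to a minimum of two Gallager--type suprema. Our exponent (\ref{Estar}) is the source coding counterpart of theirs, so its form is not new. What we contribute is a direct, non--asymptotic derivation. For ordinary Slepian--Wolf decoding, direct derivations of Gallager--type expressions appear in \cite{Gallager76} and \cite{DJG25}.

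The ingredients are also classical. Separating the large terms of a sum from the rest is the truncation method of Fuk and Nagaev \cite{FN71}, and the two terms that we get for $s>1$ are those of Rosenthal's inequality \cite{Rosenthal70}. Markov's inequality was applied to sums over distinct $k$--tuples by Schmidt, Siegel and Srinivasan \cite{SSS95}. A union bound over tuples is also what allows $\rho>1$ in decoding with a fixed list size \cite[Problem 5.20]{Gallager68}.

The paper is organized as follows. Section 2 sets the notation and states the result to be proved. Section 3 bounds the error probability. In Section 4, we recover the exponent of \cite{Merhav13} (Subsection 4.1), specialize it to the binary case (Subsection 4.2), and compare the exponents (Subsection 4.3). Two calculations for binary examples are deferred to the appendices.

\section{Notation, Problem Formulation and Background}

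\subsection{Notation}

Capital letters stand for random variables, lower case letters for their values, and bold face letters for vectors of length $n$. We write $\bE\{\cdot\}$ for expectation, $\calI[\cdot]$ for an indicator, and $[u]_+$ for $\max\{u,0\}$. Logarithms are natural. For a joint distribution $Q$ of $(X,Y)$, the symbols $\bE_Q$, $H_Q(X|Y)$ and $D(Q_{X|Y}\|P_{X|Y}|Q_Y)$ denote expectation, conditional entropy and conditional divergence under $Q$. The binary entropy function is $h$, its inverse with values in $[0,1/2]$ is $h^{-1}$, and the binary divergence is $D(a\|b)$.

The source is a distribution $P(x,y)$ on a product of two finite alphabets. All sums are restricted to the support of $P$, and every auxiliary distribution $Q$ vanishes outside this support. For real $t$, let
\begin{equation}
Z_t(y)=\sum_x P^t(x|y),\qquad
Z_t(\by)=\prod_{i=1}^n Z_t(y_i)=\sum_{\bx}P^t(\bx|\by).
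\end{equation}

\subsection{Problem Formulation and Background}

A pair $(\bx,\by)$ is drawn according to $P(\bx,\by)=\prod_{i=1}^nP(x_i,y_i)$. Each source vector is given a bin index $f(\bx)$, chosen independently and uniformly among $\lceil e^{nR}\rceil$ values, where $R\ge 0$. The decoder sees $f(\bx)$ and $\by$. Given a real threshold $T$, it outputs every {\it candidate}, that is, every $\hat{\bx}$ in the received bin for which
\begin{equation}
P(\hat{\bx},\by)\ge e^{nT}\sum_{\bx'\ne\hat{\bx}}P(\bx',\by)\,\calI[f(\bx')=f(\hat{\bx})].
\end{equation}
An empty output is an erasure. Let $\calE_1$ be the event that $\bx$ is missing from the output, and let $\Pe$ be its probability averaged over $f$.

For all $\rho>0$ and $s>0$, define
\begin{equation}
E_0(\rho,s)=-\ln\sum_yP(y)Z_{1-s}(y)Z_{s/\rho}^{\rho}(y),\qquad
F(\rho,s)=E_0(\rho,s)+\rho R-sT.
\end{equation}
The two exponents of \cite{Merhav13} are\footnote{In \cite[Subsection 5.4]{Merhav13}, the minimum in (\ref{primal}) is taken in two stages, first over $Q_{X|Y}$ and then over $Q_Y$. The value $s=0$ is also allowed there, which by continuity affects neither supremum in (\ref{two}).}
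\begin{equation}
\label{two}
E_1(R,T)=\sup_{0<s\le\rho\le 1}F(\rho,s),\qquad
E_1'(R,T)=\sup_{s>0}E_1'(R,T,s),
\end{equation}
where
\begin{align}
E_1'(R,T,s)&=\min_Q\big\{J_s(Q)+(1-s)[\Delta(Q)]_+\big\},\qquad
\Delta(Q)=R-H_Q(X|Y),\label{primal}\\
J_s(Q)&=D(Q_Y\|P_Y)+sD(Q_{X|Y}\|P_{X|Y}|Q_Y)-\bE_Q\ln Z_{1-s}(Y)+s(R-T).
\end{align}
Our objective is to prove the main result of that paper, which has three parts.
\begin{itemize}
\item[(a)] For every $P$, $R$ and $T$, $\ \liminf_{n\to\infty}-\frac{1}{n}\ln\Pe\ge E_1'(R,T)$.
\item[(b)] For every $P$, $R$ and $T$, $\ E_1'(R,T)\ge E_1(R,T)$.
\item[(c)] For correlated binary symmetric sources, the ratio $E_1'(R,T)/E_1(R,T)$ can be arbitrarily large, and $E_1'(R,T)$ can be infinite while $E_1(R,T)$ is finite.
\end{itemize}

\section{Error Exponent Analysis Based on Markov's Inequality}

Fix $(\bx,\by)$ with $P(\bx,\by)>0$. List the source vectors other than $\bx$ as $\bx_1,\bx_2,\ldots$, and give the $j$--th of them the weight
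\begin{equation}
U_j=e^{nT}\,\frac{P(\bx_j|\by)}{P(\bx|\by)}\,\calI[f(\bx_j)=f(\bx)].
\end{equation}
The weights are independent, because they are independent given $f(\bx)$ and their conditional laws do not depend on $f(\bx)$. The event $\calE_1$ occurs exactly when $S=\sum_jU_j$ exceeds $1$. For $t>0$, let
\begin{equation}
\mu(t)=\sum_j\bE\{U_j^t\}\le e^{n(tT-R)}P^{-t}(\bx|\by)Z_t(\by).
\end{equation}
Averaging over the source, we get, for all $\rho>0$ and $s>0$,
\begin{equation}
\label{average}
\sum_{\bx,\by}P(\bx,\by)\,\mu^\rho(s/\rho)\le
e^{n(sT-\rho R)}\sum_{\by}P(\by)Z_{1-s}(\by)Z_{s/\rho}^\rho(\by)=e^{-nF(\rho,s)}.
\end{equation}

Now take two pairs of positive numbers: $(\rho,s)$ with $\rho\le 1$, and $(\rho',s')$ with $s'\le\rho'$. Let $k=\lceil\rho'\rceil$. The event $\{S>1\}$ is covered by
\begin{equation}
\calA=\{U_j>1/k\ \mbox{ for some } j\}\qquad\mbox{and}\qquad
\calB=\{S>1,\ \ U_j\le 1/k\ \mbox{ for all } j\}.
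\end{equation}
On $\calA$ we have $\sum_j(kU_j)^{s/\rho}\ge 1$, so Markov's inequality gives
\begin{equation}
\label{A}
\Pr\{\calA\}\le k^{s/\rho}\mu(s/\rho).
\end{equation}
On $\calB$, deleting any $k-1$ or fewer terms from $S$ leaves more than $1/k$. Hence, bounding the innermost sum first,
\begin{equation}
\label{tuples}
\sum_{j_1}U_{j_1}\sum_{j_2\ne j_1}U_{j_2}\ \cdots
\sum_{j_k\notin\{j_1,\ldots,j_{k-1}\}}U_{j_k}\ \ge\ k^{-k}.
\end{equation}
This remains true on $\calB$ with each $U_j$ replaced by $U_j^{s'/\rho'}$, since $U_j\le 1$ and $s'/\rho'\le 1$. The indices in each product are distinct, so its factors are independent, and Markov's inequality gives
\begin{equation}
\label{B}
\Pr\{\calB\}\le k^k\sum_{j_1,\ldots,j_k\ \mathrm{distinct}}\ \prod_{i=1}^k
\bE\big\{U_{j_i}^{s'/\rho'}\big\}\le\big[k\,\mu(s'/\rho')\big]^k.
\end{equation}
A probability does not decrease when raised to a power in $(0,1]$. We may therefore raise the right--hand side of (\ref{A}) to the power $\rho$, and that of (\ref{B}) to the power $\rho'/k$. Adding the results and applying (\ref{average}), we obtain, for every $n$,
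\begin{equation}
\label{main}
\boxed{\ \Pe\le k^{s}e^{-nF(\rho,s)}+k^{\rho'}e^{-nF(\rho',s')},\qquad
\rho\le 1,\quad s'\le\rho',\quad k=\lceil\rho'\rceil.\ }
\end{equation}
The two pairs can be chosen separately, and so the following exponent is achievable:
\begin{equation}
\label{Estar}
E_1^*(R,T)=\min\Big\{\sup_{0<\rho\le 1,\ s>0}F(\rho,s),\ \ \sup_{0<s\le\rho}F(\rho,s)\Big\}.
\end{equation}

This completes the probabilistic part of the proof. We add three comments, none of which is needed for (a)--(c).
\begin{enumerate}
\item The derivation of (\ref{main}) requires only that the bin indices be uniform and $(k+1)$--wise independent.
\item In the variable--rate scheme of \cite[Section 4]{Merhav13}, each competitor $\bx'$ collides with $\bx$ independently, with probability at most $\exp\{-\sum_ir(x_i')\}$, where $r$ is the rate function. Only the bound on $\mu(t)$ changes. Thus (\ref{main}) still holds if, in $F$, we drop the term $\rho R$ and replace $Z_{s/\rho}(y)$ by $\sum_xP^{s/\rho}(x|y)e^{-r(x)}$.
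\item For completeness, here is Forney's argument for the companion exponent $E_1(R,T)+T$ of \cite[Section 3]{Merhav13}. Let $\bar{N}$ be the expected number of incorrect candidates. A vector $\bx$ is an incorrect candidate when its own sum $S$ is at most $1$ and the source emits another member of its bin. Hence $\bar{N}=e^{-nT}\sum_{\bx,\by}P(\bx,\by)\bE\{S\,\calI[S\le 1]\}$. For $s\le\rho\le 1$ we have $\min\{1,S\}\le S^s\le(\sum_jU_j^{s/\rho})^\rho$, so Jensen's inequality and (\ref{average}) give
\[
\Pe+e^{nT}\bar{N}=\sum_{\bx,\by}P(\bx,\by)\,\bE\min\{1,S\}\le e^{-nE_1(R,T)}.
\]
\end{enumerate}

\section{Recovery of the Type Class Enumeration Exponent}

\subsection{General Finite Alphabet Memoryless Sources}

It remains to express (\ref{primal}) in terms of $F$, which we do by the usual Gibbs variational calculation. Fix $s>0$, and for $\rho>0$ define the distribution $Q^{(\rho)}$ by
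\begin{equation}
Q^{(\rho)}_Y(y)=e^{E_0(\rho,s)}P(y)Z_{1-s}(y)Z_{s/\rho}^\rho(y),\qquad
Q^{(\rho)}_{X|Y}(x|y)=\frac{P^{s/\rho}(x|y)}{Z_{s/\rho}(y)}.
\end{equation}
For every $Q$, direct substitution yields
\begin{align*}
D(Q_Y\|Q_Y^{(\rho)})&=D(Q_Y\|P_Y)-\bE_Q\ln Z_{1-s}(Y)-\rho\bE_Q\ln Z_{s/\rho}(Y)-E_0(\rho,s),\\
\rho D(Q_{X|Y}\|Q_{X|Y}^{(\rho)}|Q_Y)&=sD(Q_{X|Y}\|P_{X|Y}|Q_Y)-(\rho-s)H_Q(X|Y)+\rho\bE_Q\ln Z_{s/\rho}(Y).
\end{align*}
Adding the two lines and using the non--negativity of the divergence, we get
\begin{equation}
\label{gibbs}
J_s(Q)+(\rho-s)\Delta(Q)\ge F(\rho,s),\qquad\mbox{with equality for } Q=Q^{(\rho)}.
\end{equation}

Suppose first that $s>1$. Then $(1-s)[\Delta]_+=\min\{0,(1-s)\Delta\}$ is the minimum of $(\rho-s)\Delta$ over $\rho\in\{s,1\}$. Interchanging this minimum with the one over $Q$ and using (\ref{gibbs}), we obtain
\begin{equation}
\label{large}
E_1'(R,T,s)=\min\{F(s,s),\,F(1,s)\},\qquad s>1.
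\end{equation}

Suppose next that $s\le 1$. For each $\rho\in[s,1]$ we have $(1-s)[\Delta]_+\ge(\rho-s)\Delta$, and so $E_1'(R,T,s)\ge F(\rho,s)$ by (\ref{gibbs}). To get equality, let $u(\rho)=\Delta(Q^{(\rho)})$, which is continuous in $\rho$, and choose
\begin{equation}
\label{choice}
\rho_s=\begin{cases}
s & \mbox{if } u(s)\le 0,\\
1 & \mbox{if } u(s)>0 \mbox{ and } u(1)\ge 0,\\
\mbox{a zero of $u$ in $(s,1)$} & \mbox{if } u(s)>0>u(1).
\end{cases}
\end{equation}
In each case $(1-s)[u(\rho_s)]_+=(\rho_s-s)u(\rho_s)$. By (\ref{gibbs}), the objective in (\ref{primal}) therefore equals $F(\rho_s,s)$ at $Q=Q^{(\rho_s)}$. Thus,
\begin{equation}
\label{small}
E_1'(R,T,s)=F(\rho_s,s)=\max_{s\le\rho\le 1}F(\rho,s),\qquad 0<s\le 1.
\end{equation}

Finally, apply (\ref{main}) with $s'=s$, taking $(\rho,\rho')=(1,s)$ if $s>1$, and $\rho=\rho'=\rho_s$ if $s\le 1$. In both cases $k=\lceil s\rceil$, and we conclude that, for every $n$ and every $s>0$,
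\begin{equation}
\label{final}
\boxed{\ \Pe\le 2\lceil s\rceil^{s}\,e^{-nE_1'(R,T,s)}.\ }
\end{equation}
Letting $n\to\infty$ and then taking the supremum over $s$ proves (a), also when that supremum is infinite. The same choices of parameters show that $E_1^*(R,T)\ge E_1'(R,T)$.

\subsection{The Binary Case}

Let $X$ and $Y$ be uniform bits with $\Pr\{X\ne Y\}=p\in(0,1/2)$. Then $Z_t=p^t+(1-p)^t$ does not depend on $y$, and
\begin{equation}
F(s,s)=s(R-T)-\ln Z_{1-s},\qquad F(1,s)=R-sT-\ln(Z_sZ_{1-s}).
\end{equation}
For $s>1$, we have $F(s,s)\le F(1,s)$ exactly when $R\le R(s)$, where $R(s)=-(\ln Z_s)/(s-1)$. For $s\le 1$, write $p_t=p^t/Z_t$. Under $Q^{(\rho)}$, the bit $Y$ is uniform and the crossover probability is $p_{s/\rho}$, so $u(\rho)=R-h(p_{s/\rho})$. In the third case of (\ref{choice}), the crossover probability is thus $h^{-1}(R)$, and the exponent is $J_s(Q^{(\rho_s)})$. Altogether,
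\begin{equation}
\label{binary}
E_1'(R,T,s)=\begin{cases}
F(s,s) & s\le 1,\ R\le h(p),\ \mbox{ or }\ s>1,\ R\le R(s),\\
F(s,s)+sD(h^{-1}(R)\|p) & s\le 1,\ h(p)<R<h(p_s),\\
F(1,s) & \mbox{otherwise},
\end{cases}
\end{equation}
which is the three--phase formula of \cite[Subsection 5.2]{Merhav13}.

\subsection{Comparison of the Exponents}

For a general source, taking the supremum over $s$ in (\ref{large}) and (\ref{small}) gives
\begin{equation}
\label{compare}
E_1'(R,T)=\max\Big\{E_1(R,T),\ \sup_{s>1}\min\{F(s,s),F(1,s)\}\Big\}.
\end{equation}
This proves (b). It also shows that any gain of the enumeration method must come from $s>1$, as it does in the examples of \cite{Merhav13}.

To prove (c), we return to those examples, which are binary, with $R\ge h(p)$ and $T<0$. By Jensen's inequality, $\ln Z_t\ge(1-t)h(p)$ for every real $t$. It follows that $F(\rho,s)\le\rho[R-h(p)]-sT$, and so
\begin{equation}
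\label{upper}
E_1(R,T)\le R-h(p)+|T|<\infty.
\end{equation}
It also follows that $R(s)\le h(p)\le R$, and so $E_1'(R,T,s)=F(1,s)$ for all $s>1$. With $\ell=\ln[(1-p)/p]$, expanding the product $Z_sZ_{1-s}$ gives
\begin{equation}
\label{explicit}
F(1,s)=R+s|T|-\ln\big[1+pe^{s\ell}+(1-p)e^{-s\ell}\big].
\end{equation}
As $s\to\infty$, this is $s(|T|-\ell)+O(1)$. Hence $E_1'(R,T)=\infty$ exactly when $T<\ln[p/(1-p)]$.

For a large finite ratio, let $p=1/2-\epsilon$, $h(p)\le R\le\ln 2$ and $T=-\tau\epsilon^2$, with $\tau>4$ fixed. As $\epsilon\to 0$, a Taylor expansion of (\ref{upper}) and (\ref{explicit}) (see Appendix A) yields
\begin{equation}
\label{weak}
0<E_1(R,T)\le(\tau+2)\epsilon^2+O(\epsilon^4),\qquad
E_1'(R,T)\ge\left[\frac{\tau(\tau+8)}{16}-1\right]\epsilon^2+O(\epsilon^4).
\end{equation}
Taking $\tau$ large and then $\epsilon$ small makes the ratio as large as desired. This completes the proof of (c).

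The bound (\ref{main}) actually gives more than (a): Appendix B exhibits a case where $E_1^*(R,T)>E_1'(R,T)$. We do not address the question of a matching converse for $E_1^*(R,T)$.

\section*{Appendix A}

\noindent
{\bf Derivation of (\ref{weak}).}
For $p=1/2-\epsilon$, we have $h(p)=\ln 2-2\epsilon^2+O(\epsilon^4)$ and $\ell=4\epsilon+O(\epsilon^3)$. The upper bound on $E_1(R,T)$ follows from (\ref{upper}) and $R\le\ln 2$. For fixed $s$, the bracket in (\ref{explicit}) equals
\[
1+\cosh(s\ell)-2\epsilon\sinh(s\ell)=2+8s(s-1)\epsilon^2+O(\epsilon^4).
\]
Since $R\ge h(p)$, this gives
\[
F(1,s)\ge\big[(\tau+4)s-4s^2-2\big]\epsilon^2+O(\epsilon^4).
\]
The choice $s=(\tau+4)/8>1$ yields the lower bound on $E_1'(R,T)$. The choice $s=1$ yields $E_1(R,T)\ge(\tau-2)\epsilon^2+O(\epsilon^4)$, which is positive for small $\epsilon$.

\section*{Appendix B}

\noindent
{\bf An Example with $E_1^*(R,T)>E_1'(R,T)$.}
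In the binary case, let $R=R(2)=-\ln Z_2$, so that $R\le h(p)$. Put $a(s)=F(s,s)$ and $b(s)=F(1,s)$. Since $\ln Z_t$ is strictly convex in $t$, both functions are concave, and their difference $a(s)-b(s)=(s-1)R+\ln Z_s$ is strictly convex. This difference vanishes at $s=1$ and at $s=2$, so $a(2)=b(2)$ and $a'(2)>b'(2)$. The threshold enters both derivatives only through the term $-T$, and so we can choose $T$ such that $a'(2)>0>b'(2)$.

By (\ref{large}), (\ref{binary}) and concavity, $E_1'(R,T,s)\le a(s)\le a(2)$ for $s\le 2$, and $E_1'(R,T,s)\le b(s)\le b(2)$ for $s\ge 2$. Neither $a$ nor $b$ is maximized at $s=2$. Therefore,
\[
E_1'(R,T)\le a(2)=b(2)<\min\Big\{\sup_{s>0}a(s),\ \sup_{s>0}b(s)\Big\}\le E_1^*(R,T).
\]

\end{document}
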